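# The cubic subnormal completion problem in two variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curto, Lee and Yoon solved the subnormal completion problem for 2-variable weighted shifts with quadratic data and left the cubic case open. We solve the cubic case. For nonsingular data, a completion exists exactly when three explicit convex regions bounded by conics have a common point. This can be decided by solving three polynomial equations of degree at most three. We also settle all singular cases and show that the Berger measure can be chosen with at most five atoms, which is sharp. Finally, we exhibit data that have a $k$-hyponormal completion for every $k$ but no subnormal completion.

## 1. The problem and previous results

Let $\Omega_m=\{(\alpha_{\mathbf n},\beta_{\mathbf n})\}_{|\mathbf n|\le m}$, $\mathbf n\in\mathbb Z_+^2$, be positive weights satisfying $\beta_{\mathbf n+(1,0)}\alpha_{\mathbf n}=\alpha_{\mathbf n+(0,1)}\beta_{\mathbf n}$ for $|\mathbf n|<m$. A *completion* is a bounded commuting 2-variable weighted shift with these initial weights. The data are equivalent to positive moments $\gamma_{\mathbf n}$, $|\mathbf n|\le m+1$, defined by
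$$\gamma_{00}=1,\qquad \gamma_{\mathbf n+(1,0)}=\alpha_{\mathbf n}^2\gamma_{\mathbf n},\qquad \gamma_{\mathbf n+(0,1)}=\beta_{\mathbf n}^2\gamma_{\mathbf n}.$$

By the multivariable Berger theorem [JL], $\Omega_m$ has a subnormal completion if and only if some compactly supported positive measure $\mu$ on $\mathbb R_+^2$ charges the open quadrant and satisfies $\int x^iy^j\,d\mu=\gamma_{ij}$ for $i+j\le m+1$. We call such a $\mu$ a *Berger measure* for $\Omega_m$. For $m\ge1$ the open quadrant is charged automatically, since $\gamma_{11}>0$.

For $m=2$, a Berger measure forces the following matrices to be positive semidefinite:
$$M_0=\begin{pmatrix}\gamma_{00}&\gamma_{10}&\gamma_{01}\\ \gamma_{10}&\gamma_{20}&\gamma_{11}\\ \gamma_{01}&\gamma_{11}&\gamma_{02}\end{pmatrix},\quad
M_1=\begin{pmatrix}\gamma_{10}&\gamma_{20}&\gamma_{11}\\ \gamma_{20}&\gamma_{30}&\gamma_{21}\\ \gamma_{11}&\gamma_{21}&\gamma_{12}\end{pmatrix},\quad
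M_2=\begin{pmatrix}\gamma_{01}&\gamma_{11}&\gamma_{02}\\ \gamma_{11}&\gamma_{21}&\gamma_{12}\\ \gamma_{02}&\gamma_{12}&\gamma_{03}\end{pmatrix}.$$
Indeed, $M_i=\int u_i\,uu^{\mathsf T}d\mu$, where $u=(u_0,u_1,u_2)^{\mathsf T}=(1,x,y)^{\mathsf T}$.

The best previous results known to me are these.

* Curto, Lee and Yoon [CLY, Theorem 5.1] proved that for $m=1$ the condition $M_0\succeq0$ is sufficient. For $m=2$ they treated singular $M_0$ [CLY, Example 4.4] and stated that the general case is open.
* Kimsey [K2] gave general necessary and sufficient conditions in any number of variables, in terms of a truncated $K$-moment problem. For the cubic problem in two variables he gave a concrete *sufficient* condition, and an example showing that the natural positivity conditions do not suffice.
* The cubic moment problem on the whole plane is solved, with at most four atoms. Kimsey [K1] parametrized the four-atomic solutions.
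* The corresponding problem on a triangle is complete positivity of symmetric $3\times3\times3$ tensors. Binary tensors were characterized in [FNZ], and a general semidefinite hierarchy is given in [FZ]. Ando [A] found the extreme rays of the dual cone. Gulati, Nechita and Pellegrini [GNP] show that the natural positivity conditions do not imply complete positivity.

To my knowledge, neither a concrete necessary and sufficient condition for $m=2$ nor the sharp number of atoms was known.

## 2. New results

Vectors in $\mathbb R^3$ are indexed by $0,1,2$, and $e_0,e_1,e_2$ is the standard basis. For $\{i,j,k\}=\{0,1,2\}$ put
$$t=\gamma_{11},\qquad p_k=M_ie_j=M_je_i .$$
When the inverses exist, put
$$Q_i(v)=v_jv_k-t\,v^{\mathsf T}M_i^{-1}v,\qquad c=p_0^{\mathsf T}M_0^{-1}p_0-(M_1e_1)^{\mathsf T}M_0^{-1}(M_2e_2).$$
We say that $(s_0,s_1,s_2,s_3)$ satisfies (S) if
$$s_0>0,\qquad s_1>0,\qquad s_0s_2>s_1^2,\qquad s_1s_3\ge s_2^2. \tag{S}$$

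**Theorem A (nonsingular data).** Suppose $M_0,M_1,M_2\succ0$. The following are equivalent.

1. $\Omega_2$ has a subnormal completion.
2. There is $u=(1,x,y)^{\mathsf T}$ with
$$\gamma_{11}\,u^{\mathsf T}M_0^{-1}u<xy,\qquad \gamma_{11}\,u^{\mathsf T}M_1^{-1}u<y,\qquad \gamma_{11}\,u^{\mathsf T}M_2^{-1}u<x .$$
3. The set $Z$ of points $(x,y)$ at which all three $Q_i(u)$ are nonnegative and at least two vanish has at least two elements.

Each inequality in (2) defines a convex subset of the open quadrant.

Condition (3) is a finite test. We shall see that the conics $Q_i=0$ and $Q_j=0$ both pass through $p_k$. If they are distinct, their other intersection points are therefore given by an equation of degree at most three. If they coincide, then $p_i$ and $p_j$ lie on all three conics and (3) holds.

**Theorem B (the remaining cases).** Suppose $M_0,M_1,M_2\succeq0$.

**(a)** If $M_0$ is singular, a subnormal completion exists if and only if $\ker M_0\subseteq\ker M_1\cap\ker M_2$.

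**(b)** If $M_0\succ0$ and $c=0$, a subnormal completion exists.

**(c)** Suppose $M_0\succ0$, $c\ne0$ and $M_1$ is singular. (If $M_2$ is singular, interchange the variables.) Then $\ker M_1$ is spanned by one vector $\ell$, and $\ell^{\mathsf T}u=0$ is a line.

* If the line is $x=\xi$, put $n_j=\gamma_{1j}/\xi$ for $j\le2$ and $n_3=n_2^2/n_1$. A subnormal completion exists if and only if $(\gamma_{0j}-n_j)_{j=0}^3$ satisfies (S).
* If the line is $y=\eta+\theta x$, put $n_0=\tau$ and $n_{j+1}=\eta n_j+\theta\gamma_{1j}$ for $j\le2$. A subnormal completion exists if and only if, for some real $\tau$, the sequence $(\gamma_{0j}-n_j)_{j=0}^3$ satisfies (S) and
$$n_0\gamma_{20}>\gamma_{10}^2,\qquad n_1\gamma_{21}\ge\gamma_{11}^2. \tag{2.1}$$

In the last case all six inequalities are linear in $\tau$. The coefficient of $\tau$ in $n_j$ is $\eta^j$, so the quadratic terms cancel.

Part (a) is essentially [CLY, Example 4.4], and (b) is the standard flat case. They are included so that Theorems A and B cover all cubic data.

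**Theorem C (atoms).** If $\Omega_2$ has a subnormal completion, it has a Berger measure with at most five atoms. Five atoms are needed on a nonempty open set of data. The least number of atoms is:

* $\operatorname{rank}M_0$ in cases B(a) and B(b);
* four in case B(c);
* four or five otherwise, as decided by Proposition 6.

**Theorem D (hyponormal completions).** If $M_0,M_1,M_2\succ0$, then $\Omega_2$ has a $k$-hyponormal completion for every $k$. For every $m\ge2$ there are data $\Omega_m$ with a $k$-hyponormal completion for every $k$ but no subnormal completion.

In one variable, a $(\lfloor m/2\rfloor+1)$-hyponormal completion guarantees a subnormal one [CF2, Theorem 3.5]. Theorem D rules out any such criterion in two variables. We do not give a criterion for subnormal completions when $m\ge3$.

## 3. Cubic moments on a triangle

We use two classical one-variable facts [KN, CF1].

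* **Gauss.** A finite positive measure on a compact interval has the same moments of degree at most three as some measure with at most two atoms in that interval.
* **Stieltjes.** The moments of degree at most three of a compactly supported measure on $[0,\infty)$ with at least two support points satisfy (S). Conversely, a sequence satisfying (S) is represented by exactly two atoms in $[0,\infty)$.

Write $w^3=w\otimes w\otimes w$. Let $\mathcal C$ be the cone of finite sums $T=\sum_a w_a^3$ with $w_a\in\mathbb R_+^3$. These are the *completely positive* tensors.

For such a sum, $\sum_a\|w_a\|_1^3=\sum_{i,j,k}T_{ijk}$. Hence, for each $r$, the sums of at most $r$ such cubes form a closed set. By Carathéodory's theorem, $\mathcal C$ is closed too.

For a symmetric tensor $T$, let $T_i=(T_{ijk})_{j,k}$ denote its slices. The slices of $w^3$ are $w_i\,ww^{\mathsf T}$, so tensors in $\mathcal C$ have positive semidefinite slices.

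The first lemma is the classical Lobatto, or upper principal, representation [KN].

**Lemma 1.** Let $e,e'$ be independent vectors, and let $B$ be a sum of cubes of vectors in the cone they generate. Then $B=\sigma e^3+\sigma'e'^3+w^3$ with $\sigma,\sigma'\ge0$ and $w$ in that cone.

*Proof.* Write the vectors as $\lambda_ae+\nu_ae'$. Then $B$ is determined by the numbers $B_j=\sum_a\lambda_a^{3-j}\nu_a^j$, $0\le j\le3$. The numbers $B_1,B_2$ are both zero or both positive.

In the first case take $w=0$. In the second take $w=\lambda e+\nu e'$ with $\lambda^3=B_1^2/B_2$ and $\nu^3=B_2^2/B_1$. Then $\lambda^2\nu=B_1$ and $\lambda\nu^2=B_2$. By Cauchy–Schwarz, $\sigma=B_0-\lambda^3$ and $\sigma'=B_3-\nu^3$ are nonnegative. ∎

**Lemma 2.** Let $S$ be a symmetric tensor with $S_{012}=0$ and all $S_i\succeq0$. Then $S$ is a sum of at most five cubes of nonnegative vectors. Four suffice if some $S_i$ is singular.

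*Proof.* Put $b_{ij}=S_{iij}$. With rows and columns in the order $i,j,k$,
$$S_i=\begin{pmatrix}S_{iii}&b_{ij}&b_{ik}\\ b_{ij}&b_{ji}&0\\ b_{ik}&0&b_{ki}\end{pmatrix}.$$
Positivity of $S_i$ and $S_j$ shows that $b_{ij}$ and $b_{ji}$ are both zero or both positive. With the convention $0/0=0$, define
$$w_{ij}=\Big(\frac{b_{ij}^2}{b_{ji}}\Big)^{1/3}e_i+\Big(\frac{b_{ji}^2}{b_{ij}}\Big)^{1/3}e_j,\qquad \sigma_i=S_{iii}-\frac{b_{ij}^2}{b_{ji}}-\frac{b_{ik}^2}{b_{ki}} .$$
Each $\sigma_i$ is a Schur complement in $S_i$, so $\sigma_i\ge0$. Comparing entries gives
$$S=\sum_{i<j}w_{ij}^3+\sum_i\sigma_ie_i^3 .$$

If at least five of these six terms are nonzero, then for some pair $i,j$ the three terms $w_{ij}^3$, $\sigma_ie_i^3$, $\sigma_je_j^3$ are all nonzero. They describe a measure on the segment $[e_i,e_j]$, and Gauss's rule replaces them by two terms. So six terms reduce to five, and five reduce to four.

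Finally, if all six terms are nonzero, every $S_i$ is positive definite. ∎

The key observation is that one interior atom always suffices.

**Theorem 3.** A symmetric $3\times3\times3$ tensor $T$ lies in $\mathcal C$ if and only if there is $v\in\mathbb R_+^3$ with
$$v_0v_1v_2=T_{012},\qquad T_i-v_i\,vv^{\mathsf T}\succeq0\quad(i=0,1,2). \tag{3.1}$$
Every $T\in\mathcal C$ is a sum of at most five cubes of nonnegative vectors.

*Proof.* If (3.1) holds, Lemma 2 applies to $T-v^3$, so $T\in\mathcal C$.

Conversely, let $T\in\mathcal C$, and choose a decomposition with as few strictly positive vectors as possible. Suppose it contains two, $w$ and $w'$. They are not proportional, since otherwise they could be merged. Their span meets $\mathbb R_+^3$ in a cone generated by two vectors, each having a zero coordinate. Lemma 1, applied to $w^3+w'^3$, then lowers the number of strictly positive vectors. This is a contradiction.

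So there is at most one strictly positive vector. Call it $v$, and put $v=0$ if there is none. The other vectors contribute nothing to $T_{012}$, and $T-v^3\in\mathcal C$. This gives (3.1).

It remains to count terms. If $T_{012}=0$, apply Lemma 2 to $T$. Otherwise the surface
$$\Sigma=\{v\in(0,\infty)^3: v_0v_1v_2=T_{012}\}$$
is connected and unbounded. The solutions of (3.1) form a nonempty closed subset of $\Sigma$. This subset is bounded, because $v_i^3\le T_{iii}$, so it cannot be open in $\Sigma$. Hence for some solution $v$, one slice of $T-v^3$ is singular. By Lemma 2, $T-v^3$ is a sum of at most four cubes. ∎

Theorem 3 also solves the completion problem under a prescribed norm bound.

**Corollary 4.** Let $R>0$ and $w=(R-x-y,x,y)$. Define $T^R_{ijk}=L(w_iw_jw_k)$, where $L$ is the linear functional with $L(x^ay^b)=\gamma_{ab}$. Then $\Omega_2$ has a subnormal completion with $\alpha_{\mathbf n}^2+\beta_{\mathbf n}^2\le R$ for all $\mathbf n$ if and only if (3.1) is solvable for $T^R$. In that case there is such a completion whose Berger measure has at most five atoms.

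*Proof.* The bound says that $\int x^ay^b(R-x-y)\,d\mu\ge0$ for all $a,b$. This holds if $\mu$ is supported in the triangle $\Delta_R=\{x,y\ge0,\ x+y\le R\}$. Conversely, the bound gives $\int(x+y)^n d\mu\le R^n$ for all $n$, which forces the support into $\Delta_R$.

A measure on $\Delta_R$ represents the data exactly when $T^R=\int w^3d\mu$. Such an integral lies in the closed convex cone $\mathcal C$. Conversely, every nonzero vector in $\mathbb R_+^3$ is a positive multiple of $w(x,y)$ for some $(x,y)\in\Delta_R$. Now apply Theorem 3. ∎

## 4. Proof of Theorem A

Let $T$ be the symmetric tensor with slices $M_i$, so that $T_{012}=t$. A Berger measure is a representation $T=\int u^3d\mu$. Membership in $\mathcal C$ is necessary but not sufficient, because a vector with zeroth coordinate $0$ is an "atom at infinity".

**The conics.** Since $M_i^{-1}p_k=e_j$, $(p_k)_k=t$ and $(p_k)_j=T_{ijj}$, we have
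$$Q_i(p_k)=0,\qquad \frac{\partial Q_i}{\partial v_k}(p_k)=T_{ijj}>0 . \tag{4.1}$$
So $Q_i$ takes positive values. It is negative definite on the plane $v_j=0$, so it has signature $(+,-,-)$. Therefore
$$K_i=\{v: Q_i(v)\ge0,\ v_j\ge0\}$$
is a convex elliptic cone. Moreover, $Q_i>0$ on the open segment between any two nonproportional vectors of $K_i$.

By (4.1), applied to both $Q_i$ and $Q_j$,
$$Q_k(p_k)>0\ \text{ for some }k\quad\Longrightarrow\quad\text{condition (2)}. \tag{4.2}$$
Indeed, all three forms are then positive at $p_k+\varepsilon e_k$ for small $\varepsilon>0$.

**Condition (2) holds if and only if $T\in\operatorname{int}\mathcal C$.** Condition (2) forces $x,y>0$. Rescale $u$ to a positive vector $v$ with $v_0v_1v_2=t$. For such a vector,
$$Q_i(v)>0\iff v_i\,v^{\mathsf T}M_i^{-1}v<1\iff M_i-v_i\,vv^{\mathsf T}\succ0 .$$
Thus (2) says that (3.1) has a solution for which all three matrices are positive definite. This property persists under small changes of $T$, after a small rescaling of $v$. By Theorem 3 it implies $T\in\operatorname{int}\mathcal C$.

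Conversely, let $T\in\operatorname{int}\mathcal C$. The tensor $B=\sum_ie_i^3+\sum_{i<j}(e_i+e_j)^3$ has $B_{012}=0$ and positive definite slices. For small $\varepsilon>0$, apply Theorem 3 to $T-\varepsilon B$. It gives $v$ with $v_0v_1v_2=t$ and $M_i-v_i\,vv^{\mathsf T}\succeq\varepsilon B_i\succ0$.

**(2) ⇒ (1).** The convex cone generated by the tensors $(1,x,y)^3$ with $x,y\ge0$ has closure $\mathcal C$. It therefore contains $\operatorname{int}\mathcal C$. So $T$ has a finitely atomic Berger measure.

**(1) ⇒ (2).** Let $\mu$ be a Berger measure, so that $T\in\mathcal C$. Suppose (2) fails. Then $T$ lies on the boundary of $\mathcal C$. A supporting hyperplane gives a nonzero cubic form $f$, nonnegative on $\mathbb R_+^3$, with $\int f(u)\,d\mu=0$. Hence $f(u)$ vanishes on $\operatorname{supp}\mu$.

Suppose the support has two points in the open quadrant. Then $f$ has a double zero at each, so it vanishes on the line $\ell^{\mathsf T}u=0$ through them. Since $f$ does not change sign across this line inside the quadrant,
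$$f(u)=(\ell^{\mathsf T}u)^2\,(g_0u_0+g_1u_1+g_2u_2),$$
where the $g_i$ are nonnegative and not all zero. Then $\int f\,d\mu=\sum_ig_i\,\ell^{\mathsf T}M_i\ell>0$, a contradiction.

So $\mu=\rho\,\delta_{(x_*,y_*)}+\nu$, where $x_*,y_*>0$ and $\nu$ is supported on the axes. Put $u_*=(1,x_*,y_*)^{\mathsf T}$. Then
$$t=\rho x_*y_*,\qquad p_0=\int xy\,u\,d\mu=t\,u_* .$$
Because $M_1$ and $M_2$ have rank three, $\nu$ has at least two support points on each open half-axis. So $\nu$ is not supported on a line, and
$$M_0-\rho\,u_*u_*^{\mathsf T}=\int uu^{\mathsf T}d\nu\succ0 .$$
This means $\rho\,u_*^{\mathsf T}M_0^{-1}u_*<1$, that is, $Q_0(p_0)>0$. By (4.2), condition (2) holds, a contradiction.

**(2) ⇔ (3).** Let $E$ be the set of $(x,y)$ at which all $Q_i(u)\ge0$. The inequalities for $i=1,2$ show that $E$ is a compact subset of the open quadrant. It is convex, being a section of $K_0\cap K_1\cap K_2$.

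If $Z$ has two points, their midpoint satisfies (2).

Conversely, assume (2). Then $\partial E$ is a Jordan curve covered by the three conics. Suppose $|Z|\le1$. Then $\partial E\setminus Z$ is connected, and it is the disjoint union of its relatively closed intersections with the three conics. So $\partial E$ lies on a single conic $Q_i=0$.

That projective conic is a topological circle, so it equals $\partial E$. It contains the points $p_j$ and $p_k$, which are distinct because they are columns of the invertible matrix $M_i$. Each lies on a second conic by (4.1). Hence both belong to $Z$, a contradiction. ∎

**Example 5.** Let $\gamma_{00}=\gamma_{30}=\gamma_{03}=1$ and $\gamma_{11}=t>0$, and let the other six moments equal $b$. Call the resulting tensor $T(b,t)$. It is invariant under permutations of the coordinates.

The $M_i$ are positive definite exactly when $t<b$ and $2b^2<b+t$. Assume this. By convexity and symmetry, condition (2) holds if and only if it holds at $(1,1,1)$. This means $M_0-tJ\succ0$, where $J$ is the all-ones matrix. So a subnormal completion exists if and only if
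$$2b<1+t .$$
The non-strict form of this condition is the integral of Schur's inequality.

For $b=\frac23$ and $t=\frac13$, all $M_i$ are positive definite but there is no subnormal completion. The weights are
$$\alpha_{00}^2=\tfrac23,\quad\alpha_{10}^2=1,\quad\alpha_{01}^2=\tfrac12,\quad\alpha_{20}^2=\tfrac32,\quad\alpha_{11}^2=2,\quad\alpha_{02}^2=1,\qquad\beta_{ij}=\alpha_{ji}. \tag{4.3}$$

## 5. Proof of Theorem B

We use the standard operator description of atomic measures. Let $A_1,A_2$ be commuting positive semidefinite operators on a Euclidean space $H$, let $A_0=I$, and let $f\in H$. Suppose
$$\langle A_iA_jf,A_kf\rangle=(M_i)_{jk}\qquad\text{for all }i,j,k. \tag{5.1}$$
Simultaneous diagonalization then gives a Berger measure with at most $\dim H$ atoms. Conversely, an $r$-atomic Berger measure $\mu$ gives such operators on the $r$-dimensional space $L^2(\mu)$, namely multiplication by $x$ and $y$, with $f=1$.

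**(a)** If $\mu$ exists and $M_0\ell=0$, then $\ell^{\mathsf T}u=0$ almost everywhere. So $M_1\ell=M_2\ell=0$.

Conversely, assume the kernel inclusion. Give $H=\mathbb R^3/\ker M_0$ the inner product $M_0$. The forms $M_i$ define positive semidefinite operators $A_i$ on $H$. Since $M_ie_0=M_0e_i$, we have $A_i[e_0]=[e_i]$, so (5.1) holds with $f=[e_0]$.

Take $0\ne\ell\in\ker M_0$. The columns of $\sum_i\ell_iM_i$ are the vectors $M_j\ell=0$, so $\sum_i\ell_iA_i=0$. Also $(\ell_1,\ell_2)\neq0$, because $\gamma_{00}>0$. Hence $A_1$ and $A_2$ commute. We obtain a Berger measure with at most $\operatorname{rank}M_0$ atoms.

**(b)** For $M_0\succ0$ the same construction gives $A_i=M_0^{-1}M_i$. The skew-symmetric matrix $M_1M_0^{-1}M_2-M_2M_0^{-1}M_1$ sends $e_0$ to $M_1e_2-M_2e_1=0$, and its $(1,2)$ entry is $-c$. Thus
$$M_1M_0^{-1}M_2-M_2M_0^{-1}M_1=c\,(e_2e_1^{\mathsf T}-e_1e_2^{\mathsf T}). \tag{5.2}$$
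So $c=0$ gives a Berger measure with at most three atoms.

Conversely, if $M_0\succ0$ and $\mu$ has at most three atoms, then $1,x,y$ is a basis of $L^2(\mu)$. The multiplication operators are then the matrices $M_0^{-1}M_i$, so $c=0$.

**(c)** Suppose $M_1$ had rank one. Then $M_1e_1=\lambda M_0e_1$ and $p_0=\lambda'M_0e_1$, where $\lambda=\gamma_{20}/\gamma_{10}$ and $\lambda'=\gamma_{11}/\gamma_{10}$. Also $\gamma_{12}=\lambda'^2\gamma_{10}$. This would give $c=\lambda'^2\gamma_{20}-\lambda\gamma_{12}=0$.

So $M_1$ has rank two. Its kernel vector $\ell$ is not a multiple of $e_0$, so it defines a line. If the line is vertical, then $\xi=\gamma_{20}/\gamma_{10}>0$.

*Necessity.* Since $\int x(\ell^{\mathsf T}u)^2d\mu=0$, we can write $\mu=\mu'+\mu''$. Here $\mu'$ is carried by the part of the line where $x>0$, and $\mu''$ by the $y$-axis.

The measure $\mu'$ has at least two support points, because $M_1$ has rank two. So does $\mu''$. Otherwise Gauss's rule, applied to $\mu'$, would give a Berger measure with at most three atoms, contradicting $c\neq0$. Thus the moments $\gamma_{0j}-\int y^jd\mu'$ of $\mu''$ satisfy (S).

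For a vertical line, $\int y^jd\mu'=n_j$ for $j\le2$, and $\int y^3d\mu'\ge n_3$ by Cauchy–Schwarz. Increasing $s_3$ preserves (S), so the stated condition holds.

For a nonvertical line, let $\tau$ be the mass of $\mu'$. Then $\int y^jd\mu'=n_j$ for all $j\le3$. The inequalities (2.1) follow from Cauchy–Schwarz, and the first is strict because $x$ is not constant on $\operatorname{supp}\mu'$.

*Sufficiency.* We construct a two-atomic measure $\mu'$ on the line, inside $\mathbb R_+^2$, with $\int y^jd\mu'=n_j$ and $\int x^iy^jd\mu'=\gamma_{ij}$ for $i\ge1$.

For a vertical line, $M_1$ is positive definite on $\operatorname{span}(e_0,e_2)$. Hence $(n_j)$ satisfies (S). Place its two-atomic measure on the half-line $x=\xi$, $y\ge0$. The relation $M_1\ell=0$ gives the remaining moments.

For a nonvertical line, $(\tau,\gamma_{10},\gamma_{20},\gamma_{30})$ satisfies (S). Lift its two-atomic measure from $[0,\infty)$ to the line. The relation $M_1\ell=0$ and the recursion for $n_j$ give all the required moments. By (2.1),
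$$\int y\,(1,x)^{\mathsf T}(1,x)\,d\mu'=\begin{pmatrix}n_1&\gamma_{11}\\ \gamma_{11}&\gamma_{21}\end{pmatrix}\succeq0 .$$
The two atoms have different $x$-coordinates, so both have $y\ge0$.

In either case, add the two-atomic measure on the nonnegative $y$-axis with moments $\gamma_{0j}-n_j$. The sum is a Berger measure with at most four atoms. ∎

## 6. Proof of Theorem C

The next proposition decides between four and five atoms. It specializes the commuting-extension approach to four-atomic measures (compare [K1]) to the quadrant.

**Proposition 6.** Suppose all $M_i\succ0$ and $c\ne0$. For $h\in\mathbb R^3$ put
$$g_1=(0,h_0,h_1)^{\mathsf T},\qquad g_2=(0,h_1,h_2)^{\mathsf T},\qquad r=M_1M_0^{-1}g_2-M_2M_0^{-1}g_1,$$
$$d_1=(h_0r_2-h_1r_1)/c,\qquad d_2=(h_1r_2-h_2r_1)/c .$$
A four-atomic Berger measure exists if and only if some $h$ satisfies
$$h_0h_2-h_1^2=c,\qquad d_i\ge g_i^{\mathsf T}M_i^{-1}g_i\quad(i=1,2).$$

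*Proof.* Given a four-atomic $\mu$, complete $1,x,y$ to a basis of $L^2(\mu)$ by a unit vector $\phi$ orthogonal to them. Put $h=(\langle x^2,\phi\rangle,\langle xy,\phi\rangle,\langle y^2,\phi\rangle)$. The bilinear forms of multiplication by $1,x,y$ have matrices
$$\widehat M_0=\begin{pmatrix}M_0&0\\0&1\end{pmatrix},\qquad \widehat M_i=\begin{pmatrix}M_i&g_i\\ g_i^{\mathsf T}&\delta_i\end{pmatrix}\succeq0\quad(i=1,2)$$
for some numbers $\delta_i$, and $\widehat M_1\widehat M_0^{-1}\widehat M_2$ is symmetric. Conversely, any matrices with these properties give commuting operators $A_i=\widehat M_0^{-1}\widehat M_i$ satisfying (5.1).

By (5.2), the symmetry condition is equivalent to
$$h_0h_2-h_1^2=c,\qquad r=\delta_1g_2-\delta_2g_1 .$$
We always have $r_0=h_1-h_1=0$. Given the first equation, the second therefore has the unique solution $\delta_i=d_i$. Finally, $\widehat M_i\succeq0$ is equivalent to $\delta_i\ge g_i^{\mathsf T}M_i^{-1}g_i$. ∎

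*Proof of Theorem C.* A Berger measure is supported in some $\Delta_R$, so Corollary 4 gives one with at most five atoms.

At least $\operatorname{rank}M_0$ atoms are always needed. At least four are needed if $M_0\succ0$ and $c\ne0$. Together with Section 5 and Proposition 6, this gives the list of minima.

For sharpness, fix $0<b<\frac12$ and consider the tensor $T(b,0)$ defined as in Example 5. Suppose it is a sum of at most four cubes of nonzero nonnegative vectors, viewed as points of a triangle.

Since $T_{012}=0$, all these points lie on the boundary. Since $b>0$, each of the three open edges contains one of them. There is at most one further point. So some vertex $e_i$ carries no point, and each of its two adjacent open edges carries exactly one.

For such an edge vector $w$, we have $w_i^2w_j=w_iw_j^2=b$, so $w_i^3=b$. Thus $1=T_{iii}=2b$, a contradiction.

Sums of at most four cubes form a closed set, so some open neighbourhood $U$ of $T(b,0)$ contains none. For small $t>0$, Example 5 and Section 4 show that $T(b,t)\in U\cap\operatorname{int}\mathcal C$. All data near $T(b,t)$ therefore have a subnormal completion and require five atoms. ∎

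This also shows that the bound in Theorem 3 is sharp: the maximal cp-rank of a symmetric $3\times3\times3$ tensor is five.

## 7. Proof of Theorem D

By [CLY0, Theorem 2.4], a commuting weighted shift with moments $\hat\gamma$ is $k$-hyponormal if and only if
$$H_{\mathbf n}=(\hat\gamma_{\mathbf n+\mathbf a+\mathbf b})_{|\mathbf a|,|\mathbf b|\le k}\succeq0\qquad\text{for all }\mathbf n\in\mathbb Z_+^2 .$$

Put $N=m+1$. For $|\mathbf n|\le N$, call an index $\mathbf a$ *low* if $|\mathbf n|+2|\mathbf a|\le N$. Call $\Omega_m$ *strictly positive* if, for every $|\mathbf n|\le N$, the matrix $(\gamma_{\mathbf n+\mathbf a+\mathbf b})$ over low indices is positive definite. For $m=2$ this says exactly that $M_0,M_1,M_2\succ0$.

**Claim.** For every $k$, strictly positive data have a completion with all $H_{\mathbf n}\succ0$.

*Proof.* Let $\mu_R$ be the uniform measure on $[0,R]^2$ of total mass $R^{-N-1/2}$. Its moments are
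$$\rho_{\mathbf n}=\frac{R^{|\mathbf n|-N-1/2}}{(n_1+1)(n_2+1)} .$$
Set $\hat\gamma_{\mathbf n}=\gamma_{\mathbf n}$ for $|\mathbf n|\le N$, and $\hat\gamma_{\mathbf n}=\rho_{\mathbf n}$ otherwise. These numbers are positive and the ratios of neighbouring ones are bounded, so they define a completion.

For $|\mathbf n|>N$, the matrix $H_{\mathbf n}$ is a Gram matrix of monomials for the measure $x^{n_1}y^{n_2}\mu_R$. So it is positive definite.

Now fix one of the finitely many $\mathbf n$ with $|\mathbf n|\le N$. Scaling to the unit square gives $\delta>0$, independent of $R$, such that
$$(\rho_{\mathbf n+\mathbf a+\mathbf b})\succeq D_R:=\delta\operatorname{diag}\big(R^{|\mathbf n|+2|\mathbf a|-N-1/2}\big).$$
Hence
$$H_{\mathbf n}\succeq(\hat\gamma_{\mathbf n+\mathbf a+\mathbf b}-\rho_{\mathbf n+\mathbf a+\mathbf b})+D_R .$$

Let $R\to\infty$. The first matrix on the right stays bounded, and its block on the low indices tends to a positive definite matrix. The diagonal entries of $D_R$ at all other indices tend to $+\infty$. Taking the Schur complement of the low block shows that $H_{\mathbf n}\succ0$ for large $R$. ∎

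The Claim proves the first assertion of Theorem D. The data (4.3) then prove the second assertion for $m=2$.

For $m>2$, apply the Claim to (4.3) with $k=m$, and truncate the resulting completion to $\Omega_m$. These data are strictly positive, so they have a $k$-hyponormal completion for every $k$. They extend (4.3), so they have no subnormal completion. ∎
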